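\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\e}{\mathrm e}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\intT}{\int_0^T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\KL}{KL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{procedure}[theorem]{Estimation procedure}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The observation time for learning bounded-width Ising models and Markov random fields from spin flips alone}
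\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary Markov random field on $p$ sites, of order $k$ and $\ell_1$-width $\lambda$, evolves under the Glauber dynamics. We observe one trajectory from an arbitrary initial state, and we do not see the updates that leave the configuration unchanged. We show that the minimax observation time for estimating all interactions of order $k$ within $\varepsilon$, with probability $1-\delta$, is $\e^{2k\lambda}\varepsilon^{-2}\log(p/\delta)$, up to a factor polynomial in $\lambda$. Nothing is assumed about the degree, the smallest interaction or the mixing time. For fixed $k$ the estimator runs in polynomial time. For the Ising model, a variant with a larger exponent in $\lambda$ runs in nearly quadratic time. This answers, for the Glauber dynamics, a question of Gaitonde, Moitra and Mossel, whose bound is exponential in the degree. The proofs treat the flips as counting processes and combine an empirical Bernstein inequality, a self-concordance inequality and a bias correction computed at the times when an online classifier makes a mistake.
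\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Many interacting systems are recorded only through their changes of state. In a study of technology adoption in a social network, for instance, one sees when a person switches from one product to another. One does not see when a person considers switching and decides against it. A standard model for such data is the Glauber dynamics of an Ising model. The number of sites is large, and the record may be far shorter than the time needed to reach equilibrium. We ask how long such a system must be watched before its interactions can be estimated.

\subsection{Framework}

Let $p\ge k\ge2$. Let $\cI$ be the family of non-empty subsets of $\{1,\dots,p\}$ with at most $k$ elements, and let $\cD_i=\{I\in\cI: i\in I\}$. Then $|\cI|\le p^k$ and $|\cD_i|\le p^{k-1}$. For $\sigma\in\{-1,1\}^p$, write $\sigma_I=\prod_{l\in I}\sigma_l$. A Markov random field of order $k$ is a probability measure proportional to $\e^{\psi}$, where
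\[
\psi(\sigma)=\sum_{I\in\cI}\theta_I\sigma_I .
\]
Its graph joins two sites when both belong to a set $I$ with $\theta_I\neq0$. The Ising model is the case $k=2$, with couplings $\theta_{\{i,j\}}$ and external fields $\theta_{\{i\}}$.

In the Glauber dynamics $(X(t))_{t\ge0}$, each site carries an independent Poisson clock of rate one. When the clock rings, the spin is redrawn from its conditional law given the other spins. We observe only the path $(X(t),0\le t\le T)$. Equivalently, we observe $X(0)$ and the processes $N_1,\dots,N_p$ that count the flips of each spin. The law of $X(0)$ is arbitrary. Our two standing assumptions are the following.

\begin{itemize}
\item[$(\mathbf{A_1})$] $X$ is the Markov chain whose spins flip one at a time, the intensity of $N_i$ being $c_i(X(t-))$, with
\[
c_i(\sigma)=\frac1{1+\e^{u_i(\sigma)}},\qquad u_i(\sigma)=2\sum_{J\in\cD_i}\theta_J\sigma_J .
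\]
\item[$(\mathbf{A_2})$] The width is at most a known number $\lambda\ge1$, that is, $\sum_{J\in\cD_i}|\theta_J|\le\lambda$ for every $i$.
\end{itemize}

All rates then lie in $[q,1-q]$, where
\[
q=(1+\e^{2\lambda})^{-1}.
\]
We write $C$ for numerical constants and $C_k$ for constants that depend only on $k$. They are positive and may change from line to line. Running times count arithmetic operations and evaluations of elementary functions.

\begin{remark}
Assumption $(\mathbf{A_2})$ allows complete graphs and arbitrarily weak interactions. It covers, with $\lambda=\max(1,\beta d)$, the class $\mathcal G(d,\alpha,\beta)$ of Ising models with no external field, degree at most $d$, and non-zero couplings of absolute value in $[\alpha,\beta]$.
\end{remark}

\subsection{Previous results}

The reference point is estimation from independent samples. Klivans and Meka \cite{KM} estimate all couplings of an Ising model within $\varepsilon$ from $O(\lambda^2\e^{O(\lambda)}\varepsilon^{-4}\log(p/\delta\varepsilon))$ samples, in nearly quadratic time and whatever the degree. Santhanam and Wainwright \cite{SW} showed that exponential growth in the width cannot be avoided.

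The analysis of a single trajectory began with Bresler, Gamarnik and Shah \cite{BGS}, who assume that \emph{every clock ring is observed}. On $\mathcal G(d,\alpha,\beta)$, they recover the graph with $T$ of order $\e^{20\beta d}\alpha^{-2}\log p$, and they prove a lower bound with exponent $2\beta d/3$. Dutt et al.\ \cite{DLVM} point out this gap; the worst exponents in their single-trajectory simulations are $4.2\beta d$ and $4.5\beta d$, depending on the estimator. With observed rings, Gaitonde and Mossel \cite{GM} estimate the couplings under $(\mathbf{A_2})$ from $\widetilde O(\lambda^2\e^{O(\lambda)}\varepsilon^{-4}\log p)$ updates per site. In the same observation model, Gaitonde, Moitra and Mossel \cite{GMM1} learn non-degenerate fields of order $k$ and bounded degree in nearly quadratic time. For Gaussian models, see \cite{SWMM,TD}.

Learning from the flips alone was left open in \cite{BGS,GMM1}. Likelihood methods for it appear in the physics literature, see Zeng et al.\ \cite{Zeng}. The first efficient algorithms with guarantees, and the work closest to ours, are due to Gaitonde, Moitra and Mossel \cite{GMM2}. For Ising models of degree $d$ whose non-zero couplings are at least $\alpha$ in absolute value, they recover the graph with $T=\mathrm{poly}(d)\log p$. They then recover the parameters with
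\[
T=\widetilde O(2^d)\,\mathrm{poly}(1/\varepsilon)\log p .
\]
The omitted factors are polynomial in $\e^\lambda$ and $1/\alpha$. They ask in \cite[Section 1.2]{GMM2} whether guarantees with no dependence on the degree, like those of \cite{KM}, are possible in this observation model.

\subsection{Our contribution}

We answer this question for the Glauber dynamics, and we determine the optimal dependence on $p$, $\delta$ and $\varepsilon$ together with the optimal exponent in $\lambda$. Let $T^*$ be the smallest observation time that allows all $\theta_I$ with $|I|=k$ to be estimated within $\varepsilon$, with probability at least $1-\delta$, uniformly over $(\mathbf{A_2})$ and over the initial state. For $\varepsilon\le2^{-k-2}$ and $\delta\le1/4$, Theorems \ref{thm:upper} and \ref{thm:lower} give
\begin{equation}\label{eq:main}
\frac1{C_k}\,\frac{\e^{2k\lambda}}{\varepsilon^2}\log\frac p\delta\ \le\ T^*\ \le\ C_k\lambda^{k+2}\,\frac{\e^{2k\lambda}}{\varepsilon^2}\log\frac p\delta .
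\end{equation}
The lower bound holds even if all rings are observed. In the minimax sense, the unseen updates are therefore worth at most a polynomial factor in $\lambda$.

For the Ising model, the upper bound removes the factor $2^d$ and the lower bound on the couplings from \cite{GMM2}. It also improves the $\varepsilon^{-4}$ of \cite{GM} to $\varepsilon^{-2}$, while using less information. For graph recovery on $\mathcal G(d,\alpha,\beta)$ with $\alpha\le1\le\beta$, we replace the exponents $2\beta d/3$ and $20\beta d$ of \cite{BGS} by $4\beta(d-1)$ and $4\beta d$. A second estimator keeps the optimal order $\varepsilon^{-2}\log(p/\delta)$, with a larger exponent in $\lambda$, and needs only $O(\lambda p^2T)$ operations.

The starting point is the approach of Lemler \cite{Lemler} to high-dimensional intensities. There, the whole intensity of a counting process is fitted under an $\ell_1$ penalty, the noise is controlled through its optional variation, and an empirical Kullback divergence is handled by the modified self-concordance of Bach \cite{Bach}. This yields a slow oracle inequality with no condition on the design. Fast rates require sparsity and a restricted eigenvalue condition, which $(\mathbf{A_2})$ does not provide.

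We use a sequential version of the slow inequality only to bound the second-order remainder of a one-step correction. The first-order bias is controlled in another way. To estimate $\theta_{\{i,j\}}$, we let an online linear classifier predict spin $j$ from the spins outside $\{i,j\}$, and we keep only the times at which it is wrong. On these times, spin $j$ is almost uncorrelated with each of those spins, whatever the trajectory. The dynamics enters only to show that mistakes are frequent.

Several ingredients are borrowed. The classifier is a form of Littlestone's Winnow \cite{Littlestone}. The pilot estimator is the exponentiated gradient method \cite{KW,FS}, which was applied to Ising models in \cite{KM}. One-step corrections of $\ell_1$ estimators and their combination with balancing weights are found in Zhang and Zhang \cite{ZZ} and Athey, Imbens and Wager \cite{AIW}. Predictable corrections for dependent data are studied by Deshpande, Javanmard and Mehrabi \cite{DJM}.

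The results have three limits. The factor $\lambda^{k+2}$ in \eqref{eq:main} remains. We use the form of the Glauber rates, whereas \cite{GMM2} also covers other reversible chains. Finally, for $k\ge3$ our running time is of order $p^{2k-1}\log p$, so the gain over \cite{GMM1} is statistical and not computational.

Section \ref{sec:proc} defines the estimator, and Section \ref{sec:oracle} bounds its error by observable quantities. The results on the observation time are in Section \ref{sec:time}. Section \ref{sec:bernstein} states the martingale inequality, and Section \ref{sec:proofs} and the appendices contain the proofs.

\section{Estimation procedure}\label{sec:proc}

\subsection{The estimation criterion and the loss function}

Fix a site $i$, and write
\[
N=N_i,\qquad u(t)=u_i(X(t-)),\qquad c(t)=c_i(X(t-)),\qquad Z_J(t)=\prod_{l\in J}X_l(t-).
\]
The candidates for $u$ are $u_\gamma=2\sum_{J\in\cD_i}\gamma_JZ_J$, with $\|\gamma\|_1\le\lambda$. The negative log-likelihood of the flips need not be convex in $\gamma$. We work with the convex criterion
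\[
C_T(\gamma)=\intT\e^{u_\gamma}\diff N-\intT u_\gamma\,(\mathrm dt-\mathrm dN).
\]
It has the shape of the criterion of \cite{Lemler}, with the flips as exposure and with $\mathrm dt-\mathrm dN$ standing in for the unseen updates. Its first term resembles the interaction screening objective \cite{VMLC}. The compensator of $C_T(\gamma)-C_T(\theta)$ is the empirical Kullback divergence
\[
\intT\Phi(u_\gamma-u)(1-c)\diff t,\qquad\Phi(z)=\e^z-z-1,
\]
and the partial derivatives of $C_T$ are $2\intT Z_J\{(1+\e^{u_\gamma})\,\mathrm dN-\mathrm dt\}$.

We measure errors with the slightly larger loss $\ell$ defined in the next proposition. Inequality \eqref{eq:sc} is the form of self-concordance that we need: the error made in linearizing the rate is at most the loss, with constant one and at any distance from the truth.

\begin{proposition}\label{prop:sc}
For real numbers $u$ and $\hat u$, set
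\[
c=\frac1{1+\e^u},\quad \hat c=\frac1{1+\e^{\hat u}},\quad a=1-\hat c,\quad z=\hat u-u,\quad\rho=\frac c{\hat c}-1,\quad\ell=z\rho .
\]
Then $\ell\ge(1-c)\Phi(z)\ge0$, and
\begin{equation}\label{eq:sc}
|az-\rho|\le\ell .
\end{equation}
If $q\le\hat c\le1-q$, we also have
\begin{equation}\label{eq:sc2}
1-c\le2a+\ell\qquad\text{and}\qquad\frac c{\hat c^2}\le\frac{3a+\ell}q .
\end{equation}
\end{proposition}

\subsection{Weighted sequential estimation procedure}

To replace time integrals by sums, we simulate a Poisson process $\Pi$ of rate
\[
r=8k\lambda,
\]
independent of $X$, with points $\tau_1<\tau_2<\cdots$. We put $\tau_0=0$ and let $(\mathcal F_t)$ be the filtration generated by $X$ and $\Pi$. For a step size $\eta>0$ and a finite-dimensional vector $G$, define the vector $\pi(G)$ by
\[
\pi(G)_J=\frac{\sinh(\eta G_J)}{\sum_{J'}\cosh(\eta G_{J'})},\qquad\text{so that }\|\pi(G)\|_1\le1 .
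\]

\paragraph{The pilot.} Let $v$ be a predictable process with values in $\{0,1\}$. The pilot follows the gradient of the criterion at the times selected by $v$. It is defined by
\begin{equation}\label{eq:pilot}
\begin{gathered}
\hat\gamma(t)=-\lambda\,\pi(G(t-)),\qquad\hat u(t)=2\sum_{J\in\cD_i}\hat\gamma_J(t)Z_J(t),\qquad\hat c=\frac1{1+\e^{\hat u}},\\
\mathrm d\xi=\frac{\mathrm dN}{\hat c}-\frac{\mathrm d\Pi}r,\qquad G_J(t)=\int_0^tvZ_J\diff\xi\quad(J\in\cD_i).
\end{gathered}
\end{equation}
This is an explicit recursion over the jumps of $N+\Pi$. The processes $a$, $z$, $\rho$ and $\ell$ are obtained from $u(t)$ and $\hat u(t)$ as in Proposition \ref{prop:sc}. They are predictable, and
\[
q\le\hat c\le1-q,\qquad a\ge q,\qquad|z|\le4\lambda .
\]

\paragraph{The correction.} Let $I\in\cD_i$ be the index of the coefficient to be estimated, and let $w$ be a predictable process with values in $[0,1]$. Set
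\begin{equation}\label{eq:WS}
W=\frac1r\intT w\diff\Pi,\qquad S_J(t)=\frac1r\int_0^twZ_IZ_J\diff\Pi\quad(J\in\cD_i),
\end{equation}
and
\begin{equation}\label{eq:est}
\hat\theta_I=\frac1{2W}\Big(\frac1r\intT wZ_I\hat u\diff\Pi-\intT\frac waZ_I\diff\xi\Big),
\end{equation}
with $\hat\theta_I=0$ if $W=0$. The ratio $S_J(T)/W$ lies in $[-1,1]$ and is the weighted correlation between $Z_I$ and $Z_J$. We choose the weights to keep it small for all $J$ in
\[
\cB=\{J\in\cD_i: I\not\subseteq J\}.
\]

\begin{procedure}\label{proc:main}
For each $I\in\cI$, take $i=\min I$ and compute \eqref{eq:pilot}, \eqref{eq:WS} and \eqref{eq:est} with
\[
v(t)=\one\Big\{\sum_{J\in\cB}\sinh\big(\eta S_J(t-)\big)Z_I(t)Z_J(t)\le0\Big\},\qquad w(t)=a(t)v(t).
\]
An empty sum is zero.
\end{procedure}

\begin{remark}
If $k=2$ and $I=\{i,j\}$, the sum in the definition of $v$ is $X_j(t-)$ times an affine function of the spins outside $I$. Thus $v=1$ when this function fails to predict the sign of spin $j$. The factor $a$ reduces the weight of the times at which spin $i$ is expected to flip with a rate close to one. At such times the flips are frequent but say little about $u$. This factor is what gives the exponent $2k\lambda$ in our analysis.
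\end{remark}

\section{Oracle inequalities for predictable weights}\label{sec:oracle}

The results of this section use only the intensity of $N_i$ and assume nothing about the motion of the other spins. Fix
\begin{equation}\label{eq:xeta}
x\ge\log(2p^k)\qquad\text{and}\qquad0<\eta\le\frac q{24\lambda},
\end{equation}
and define the observable quantities
\[
\hat V=\intT\frac v{\hat c^2}\diff N+\frac1{r^2}\intT v\diff\Pi,\qquad\omega=\eta\hat V+\frac x\eta,\qquad A=\frac1r\intT av\diff\Pi .
\]
Here $\hat V$ is the optional variation of $\int v\diff\xi$ at time $T$.

\subsection{A slow oracle inequality}

\begin{proposition}\label{prop:slow}
Let $v$ be predictable with values in $\{0,1\}$, and assume \eqref{eq:xeta}. With probability at least $1-6\e^{-x}$,
\begin{equation}\label{eq:slow}
R:=\intT v\ell\diff t\le6\lambda\omega,\qquad\intT av\diff t\le2A+x,\qquad\omega\le\frac{26\eta A}q+\frac{3x}\eta .
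\end{equation}
\end{proposition}

For $v\equiv1$ and $\eta=\sqrt{qx/T}$, the resulting bound on the mean loss $R/T$ is of order $\lambda\sqrt{x/(qT)}$. The loss is locally quadratic, so a curvature argument applied to this bound would only give errors of order $T^{-1/4}$.

\subsection{A fast inequality for one coefficient}

The error of the corrected estimator is bounded by a multiple of $\omega$, and no square root is lost.

\begin{proposition}\label{prop:fast}
In the setting of Proposition \ref{prop:slow}, let $w$ be predictable with $0\le w\le v$ and $w\le Kav$, for a constant $K\ge1$. Assume that almost surely
\begin{equation}\label{eq:balance}
|S_J(T)|\le\omega\qquad\text{for all }J\in\cB .
\end{equation}
Then, with probability at least $1-8\e^{-x}$, the bounds \eqref{eq:slow} hold and, if $W>0$,
\begin{equation}\label{eq:fast}
\Big|\hat\theta_I-\theta_I-\sum_{J\supsetneq I}\theta_J\frac{S_J(T)}W\Big|\le\frac{7K\lambda\omega}W .
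\end{equation}
The weights of Estimation procedure \ref{proc:main} satisfy these assumptions with $K=1$.
\end{proposition}

When $|I|=k$, the sum in \eqref{eq:fast} is empty, and \eqref{eq:fast} is a confidence interval computed from the data.

\section{Bounds on the observation time}\label{sec:time}

\subsection{An upper bound}

It remains to show that $W$ is large. The next lemma says that no rule fixed in advance can predict the spins in $I$ from the other spins a short time later without erring regularly. Related anti-concentration estimates along a trajectory are used in \cite{GM,GMM1,GMM2}. We need a bound that is free of the degree and in which site $i$ costs no factor $q$. Set
\[
\kappa=\frac{\e^{-k}q^{k-1}}{32\,(k+1)!\,r^k},\qquad\kappa'=\frac{\e^{-k}q}{2r}.
\]

\begin{lemma}\label{lem:mistake}
Let $i\in I\in\cI$. Let $\cS\subseteq\{-1,1\}^p$ be such that every configuration can be brought into $\cS$ by changing only spins in $I$. Let $\tau$ be exponential with rate $r$ and independent of $X$. The following holds for every initial configuration.
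\begin{itemize}
\item[(a)] If $\cS$ is invariant under the flip of spin $i$, then $\E\big[\one_{\cS}(X(\tau))\{1-c_i(X(\tau))\}\big]\ge\kappa$.
\item[(b)] If $|I|=1$, then $\P(X(\tau)\in\cS)\ge\kappa'$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{thm:upper}
Assume $(\mathbf{A_1})$ and $(\mathbf{A_2})$. Let $\varepsilon,\delta\in(0,1]$, and run Estimation procedure \ref{proc:main} with $\eta=\varepsilon q/(400\lambda)$. If
\begin{equation}\label{eq:T}
T\ge C_k\lambda^{k+2}\,\frac{\e^{2k\lambda}}{\varepsilon^2}\log\frac p\delta ,
\end{equation}
then, with probability at least $1-\delta$,
\[
|\hat\theta_I-\theta_I|\le\varepsilon+\sum_{J\supsetneq I}|\theta_J|\qquad\text{for all }I\in\cI .
\]
In particular, all interactions of order $k$ are estimated within $\varepsilon$. The expected running time is at most $C_k\lambda p^{2k-1}T$.
\end{theorem}

Call $I$ maximal if $\theta_I\ne0$ and $\theta_J=0$ for all $J\supsetneq I$. The theorem gives accuracy $\varepsilon$ for every maximal set, and this is enough to find the graph.

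\begin{corollary}\label{cor:graph}
Let $\alpha\in(0,1]$, and suppose that $|\theta_I|\ge\alpha$ for every maximal set $I$ with $|I|\ge2$. Apply Theorem \ref{thm:upper} with $\varepsilon=\alpha/3$, and join two sites when both belong to a set $I$ with $|\hat\theta_I|>\alpha/2$. With probability at least $1-\delta$, the result is the graph of the model.
\end{corollary}

\subsection{A lower bound}

\begin{theorem}\label{thm:lower}
Let $0<\varepsilon\le2^{-k-2}$ and $0<\delta\le1/4$, and start the dynamics from $(1,\dots,1)$. Consider a possibly randomized estimator that observes the path and all clock rings on $[0,T]$. If it satisfies $\P(\max_{|I|=k}|\hat\theta_I-\theta_I|\le\varepsilon)\ge1-\delta$ for every model of order $k$ and width at most $\lambda$, then
\[
T\ge\frac1{C_k}\,\frac{\e^{2k\lambda}}{\varepsilon^2}\log\frac p\delta .
\]
\end{theorem}

\subsection{Particular case: the Ising model}

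Let $k=2$. Theorem \ref{thm:upper} gives all couplings within $\varepsilon$ once $T\ge C\lambda^4\e^{4\lambda}\varepsilon^{-2}\log(p/\delta)$. When the degree is bounded, the external fields can be estimated as well. The factor $2^d$ of \cite{GMM2} then becomes $d^2$.

\begin{corollary}\label{cor:fields}
Let $k=2$ and $\varepsilon,\delta\in(0,1]$, and suppose that the degree is at most a known $d\ge1$. If $T\ge C\lambda^4\e^{4\lambda}d^2\varepsilon^{-2}\log(p/\delta)$, then all couplings and all external fields can be estimated within $\varepsilon$, with probability at least $1-\delta$, in expected time $O(\lambda p^3T)$.
\end{corollary}

On $\mathcal G(d,\alpha,\beta)$ with $\alpha\le1\le\beta$, Corollary \ref{cor:graph} recovers the graph as soon as
\[
T\ge C(\beta d)^4\e^{4\beta d}\alpha^{-2}\log(p/\delta).
\]
The next result shows that the constant $4$ in the exponent cannot be lowered uniformly in $d$. It also shows that this constant is due neither to the external fields nor to the initial state used in the proof of Theorem \ref{thm:lower}.

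\begin{proposition}\label{prop:zero}
Let $d\ge2$, $p\ge2d$, $0<\alpha\le1\le\beta$ and $0<\delta\le1/4$, and start the dynamics from its stationary law. Suppose that an estimator observing the path and all clock rings on $[0,T]$ recovers the graph with probability at least $1-\delta$ for every model in $\mathcal G(d,\alpha,\beta)$. Then
\[
1+T\ge\frac1C\,\frac{\e^{4\beta(d-1)}}{\alpha^2}\log\frac{\lfloor p/(2d)\rfloor}\delta .
\]
\end{proposition}

Estimation procedure \ref{proc:main} runs one pilot and one classifier for each pair of sites, so its cost is cubic in $p$. The following variant runs one of each per site.

\begin{procedure}\label{proc:quad}
For each site $i$, compute the pilot \eqref{eq:pilot} with $v\equiv1$. For each site $j$, define
\[
w_j(t)=\one\Big\{\sum_{L\in\cD_j}\sinh\big(\eta S^j_L(t-)\big)Z_L(t)\le0\Big\},\qquad S^j_L(t)=\frac1r\int_0^tw_jZ_L\diff\Pi\quad(L\in\cD_j).
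\]
For $i<j$, compute $\hat\theta_{\{i,j\}}$ by \eqref{eq:est}, with the pilot of site $i$ and $w=w_j$.
\end{procedure}

\begin{theorem}\label{thm:quad}
Assume $(\mathbf{A_1})$ and $(\mathbf{A_2})$ with $k=2$. Let $\varepsilon,\delta\in(0,1]$ and $x=\log(12p^2/\delta)$, and run Estimation procedure \ref{proc:quad} with $\eta=\sqrt{qx/T}$. If
\[
T\ge C\lambda^4\,\frac{\e^{10\lambda}}{\varepsilon^2}\log\frac p\delta ,
\]
then $\max_{i<j}|\hat\theta_{\{i,j\}}-\theta_{\{i,j\}}|\le\varepsilon$ with probability at least $1-\delta$. The expected running time is $O(\lambda p^2T)$.
\end{theorem}

\section{An empirical Bernstein inequality}\label{sec:bernstein}

Bernstein inequalities for counting processes in terms of the optional variation are proved in \cite{GG,HRR,Lemler}. Our step size is fixed in advance, so the elementary linear form below is enough. It is not new; see \cite{FGL} for discrete-time versions. We include its short proof.

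\begin{lemma}\label{lem:bernstein}
Let $N^1,N^2$ be counting processes with bounded intensities $\nu_1,\nu_2$ and no common jumps. Let $f_1,f_2$ be predictable with values in $[-1/2,1/2]$, and let $x>0$. With probability at least $1-2\e^{-x}$,
\[
\Big|\sum_{m=1}^2\intT f_m\,(\mathrm dN^m-\nu_m\diff t)\Big|\le\sum_{m=1}^2\intT f_m^2\diff N^m+x .
\]
\end{lemma}

We use it in two ways. In both, $b>0$ is a constant and the conclusion holds with probability at least $1-2\e^{-x}$.

First, let $f,g$ be predictable with $|f|\le bv/\hat c$ and $|g|\le bv/r$. Under \eqref{eq:xeta}, the lemma applies to $N$ and $\Pi$ with integrands $\eta f/b$ and $\eta g/b$. It gives
\begin{equation}\label{eq:B1}
\Big|\intT f\,(\mathrm dN-c\diff t)+\intT g\,(\mathrm d\Pi-r\diff t)\Big|\le b\,\omega .
\end{equation}
Second, let $f$ be predictable with $0\le f\le b$. Taking $f_1=f/(2b)$ and $f_2=0$, we find that $\intT f\diff N^1$ and $\intT f\nu_1\diff t$ differ by at most $\frac12\intT f\diff N^1+2bx$. Hence
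\begin{equation}\label{eq:B2}
\intT f\diff N^1\le2\intT f\nu_1\diff t+4bx\qquad\text{and}\qquad\intT f\nu_1\diff t\le2\intT f\diff N^1+4bx .
\end{equation}

The optional variation also governs the classical pathwise bound for exponential weights \cite{FS,KW}, which we prove in Appendix \ref{app:hedge}. This is why the single quantity $\omega$ controls the noise, the pilot and the classifier.

\begin{lemma}\label{lem:hedge}
Let $g_1,\dots,g_n\in\mathbb R^M$, and set $G_0=0$ and $G_m=g_1+\dots+g_m$. Then
\[
\|G_n\|_\infty\le\sum_{m=1}^n\langle\pi(G_{m-1}),g_m\rangle+\frac{\log(2M)}\eta+\frac\eta2\sum_{m=1}^n\|g_m\|_\infty^2 .
\]
\end{lemma}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:slow}}

In this proof $\theta$ denotes $(\theta_J)_{J\in\cD_i}$. At a jump of $N+\Pi$, we have $\|\Delta G\|_\infty=v|\Delta\xi|$ and $vz\Delta\xi=2\langle\hat\gamma-\theta,\Delta G\rangle$. Since $\|\theta\|_1\le\lambda$, Lemma \ref{lem:hedge} gives
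\[
\intT vz\diff\xi\le2\lambda\Big(\|G(T)\|_\infty-\sum_{t\le T}\langle\pi(G(t-)),\Delta G(t)\rangle\Big)\le2\lambda\omega .
\]
The compensator of $\mathrm d\xi$ is $\rho\diff t$, so the compensator of the left-hand side is $R$. Apply \eqref{eq:B1} with $f=vz/\hat c$, $g=-vz/r$ and $b=4\lambda$. This yields $R\le6\lambda\omega$.

Next, apply \eqref{eq:B2} to $\Pi$ with $f=av/r$ and $b=1/r$. As $r\ge16$, we get $\intT av\diff t\le2A+x$.

Finally, apply \eqref{eq:B2} to $N$ with $f=v/\hat c^2$ and $b=q^{-2}$. By \eqref{eq:sc2} and the two bounds just proved,
\[
\intT\frac v{\hat c^2}\diff N\le\frac2q\intT v(3a+\ell)\diff t+\frac{4x}{q^2}\le\frac{12A+12\lambda\omega}q+\frac{7x}{q^2},
\]
where we used $q\le1/2$. Since $a\ge q$, we also have $r^{-2}\intT v\diff\Pi\le A/q$. By \eqref{eq:xeta}, it follows that
\[
\omega\le\frac{13\eta A}q+\frac{12\lambda\eta}q\,\omega+\frac{7\eta x}{q^2}+\frac x\eta\le\frac{13\eta A}q+\frac\omega2+\frac{3x}{2\eta}.
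\]
This is the last bound in \eqref{eq:slow}. We have used three events, each of which fails with probability at most $2\e^{-x}$. \qed

\subsection{Proof of Proposition \ref{prop:fast}}

Substitute $\hat u=u+z$ in \eqref{eq:est}. Since $u=2\sum_J\theta_JZ_J$ and $S_I(T)=W$,
\begin{equation}\label{eq:decomp}
2W(\hat\theta_I-\theta_I)-2\sum_{J\supsetneq I}\theta_JS_J(T)=2\sum_{J\in\cB}\theta_JS_J(T)+\intT f\diff N+\intT g\diff\Pi,
\end{equation}
where
\[
f=-\frac{wZ_I}{a\hat c},\qquad g=\frac{wZ_I}r\Big(z+\frac1a\Big).
\]
By \eqref{eq:balance}, the first term on the right of \eqref{eq:decomp} is at most $2\lambda\omega$ in absolute value. By \eqref{eq:sc} and \eqref{eq:slow}, the compensator of the other two terms satisfies
\[
\Big|\intT(fc+gr)\diff t\Big|=\Big|\intT\frac waZ_I(az-\rho)\diff t\Big|\le KR\le6K\lambda\omega .
\]
Moreover $|f|\le Kv/\hat c$ and $|g|\le(4\lambda+K)v/r$. Thus \eqref{eq:B1} applies with $b=5K\lambda$ and bounds their martingale part by $5K\lambda\omega$, outside one more event of probability at most $2\e^{-x}$. The right-hand side of \eqref{eq:decomp} is therefore at most $13K\lambda\omega$ in absolute value, which proves \eqref{eq:fast}.

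Now consider Estimation procedure \ref{proc:main}. Only \eqref{eq:balance} needs checking, and we may assume $\cB\neq\emptyset$. Let $S=(S_J)_{J\in\cB}$. This vector moves only at points of $\Pi$ where $v=1$. At such a point, the definition of $v$ gives $\langle\pi(S(t-)),\Delta S(t)\rangle\le0$. Also $\|\Delta S\|_\infty\le v/r$. By Lemma \ref{lem:hedge},
\[
\|S(T)\|_\infty\le\frac x\eta+\frac\eta{2r^2}\intT v\diff\Pi\le\omega .
\]
This completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:mistake}}

Write a configuration as $(y,\zeta)$, where $\zeta$ collects the spins in $I$. For $l\notin I$, let $c_l^-(y)=\min_\zeta c_l(y,\zeta)$. Let $Y$ be the Markov chain on the spins outside $I$ with flip rates $c_l^-$, started from the same spins as $X$.

\emph{Step 1: comparison with $Y$.} The map $u\mapsto(1+\e^u)^{-1}$ is $1/4$-Lipschitz, so for $l\notin I$,
\[
0\le c_l(y,\zeta)-c_l^-(y)\le\sum_{J\ni l,\ J\cap I\ne\emptyset}|\theta_J| .
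\]
A set $J$ that meets $I$ has at most $k-1$ elements outside $I$, and $\sum_{J\cap I\neq\emptyset}|\theta_J|\le k\lambda$. The rates of the sites in $I$ add up to at most $k\le k\lambda$. Hence
\begin{equation}\label{eq:total}
\sum_{l=1}^pc_l(y,\zeta)\le\sum_{l\notin I}c_l^-(y)+k^2\lambda .
\end{equation}
A path of $X$ on $[0,t]$ is described by its flip times and the sites that flip. Take Lebesgue measure on the ordered times and counting measure on the sites. The density of a path is then the product of the rates of its flips, multiplied by $\exp(-\int_0^t\sum_lc_l(X(s))\diff s)$. Up to null sets, the reference measure is the product of the corresponding measures for the flips outside $I$ and inside $I$. We bound each flip rate outside $I$ from below by $c_l^-$ and use \eqref{eq:total} in the exponential. For every function $F\ge0$, this gives
\begin{equation}\label{eq:path}
\E F(X(t))\ge\e^{-k^2\lambda t}\,\E\sum_{n\ge0}\ \sum_{l_1,\dots,l_n\in I}F(Y(t),\zeta^n)\int_{0<t_1<\dots<t_n<t}\ \prod_{m=1}^nc_{l_m}(Y(t_m),\zeta^{m-1})\diff t_1\cdots\mathrm dt_n .
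\end{equation}
Here $\zeta^0$ is the initial value of the spins in $I$, and $\zeta^m$ is $\zeta^{m-1}$ with spin $l_m$ flipped. For $n=0$ the integral equals one. From now on $t\le1/r$, so the prefactor in \eqref{eq:path} is at least $\e^{-k/8}$.

\emph{Step 2: proof of (a).} Let $n_l$ be the number of flips of $Y_l$ on $[0,t]$, and let
\[
U=\sum_{J\in\cD_i}|\theta_J|\sum_{l\in J\setminus I}n_l .
\]
Since $\E n_l\le t$, we have $\E U\le k\lambda t\le1/8$, and so $\P(U\le1/4)\ge1/2$. On this event,
\begin{equation}\label{eq:stable}
|u_i(Y(s),\zeta)-u_i(Y(0),\zeta)|\le4U\le1\qquad\text{for all }s\le t\text{ and all }\zeta .
\end{equation}
Fix a path of $Y$ with $U\le1/4$, and choose $\zeta^*$ with $(Y(t),\zeta^*)\in\cS$. Flipping spin $i$ preserves $\cS$ and changes the sign of $u_i$. We may therefore also require $u_i(Y(0),\zeta^*)\ge0$.

Take $F=\one_\cS\,(1-c_i)$ in \eqref{eq:path}, and keep a single sequence $l_1,\dots,l_n$. It lists the sites where $\zeta^*$ differs from $\zeta^0$, with $i$ last if $i$ is among them. There are at most $k-1$ sites other than $i$ in the list, and each contributes a rate of at least $q$. If $i$ is in the list, it flips from a configuration where $u_i=-u_i(Y(t_n),\zeta^*)\le1$, by \eqref{eq:stable}. Its rate is then at least $(1+\e)^{-1}\ge1/4$. Likewise $u_i(Y(t),\zeta^*)\ge-1$, so $F(Y(t),\zeta^*)\ge1/4$. The domain of integration has volume $t^n/n!\ge t^k/k!$. Altogether,
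\[
\E F(X(t))\ge\frac{\e^{-k/8}q^{k-1}t^k}{32\,k!},\qquad0\le t\le1/r .
\]
On $[0,1/r]$, the density of $\tau$ is at least $r/\e$. Integrating and using $\e^{-k/8-1}\ge\e^{-k}$ proves (a).

\emph{Step 3: proof of (b).} Take $F=\one_\cS$ in \eqref{eq:path}. For every path of $Y$, one of $(Y(t),\zeta^0)$ and $(Y(t),\zeta^1)$ belongs to $\cS$. The corresponding term is at least $\min(1,qt)=qt$. Hence $\P(X(t)\in\cS)\ge\e^{-k/8}qt$ for $t\le1/r$, and we integrate as before. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

\emph{Step 1: a counting bound.} Let $H_m\in[0,1]$ be $\mathcal F_{\tau_m}$-measurable, with $\E[H_m\mid\mathcal F_{\tau_{m-1}}]\ge h$ for a constant $h\in(0,1]$. We claim that
\begin{equation}\label{eq:count}
\P\Big(\frac1r\sum_{m\ge1:\ \tau_m\le T}H_m<\frac{hT}4\Big)\le2\e^{-hT}.
\end{equation}
Let $n=\lceil rT/2\rceil$. The Chernoff bound for a Poisson variable gives $\P(\Pi(T)<n)\le\e^{-rT/8}$. By convexity, $\E[\e^{-H_m}\mid\mathcal F_{\tau_{m-1}}]\le\exp(-(1-1/\e)h)$. Markov's inequality then gives $\P(\sum_{m\le n}H_m<nh/2)\le\e^{-nh/8}$. Both probabilities are at most $\e^{-hT}$, because $r\ge16$. This proves \eqref{eq:count}.

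\emph{Step 2: mistakes are frequent.} Set $x=\log(12p^k/\delta)$ and $y=\lambda^2x/(\varepsilon q)\ge x$. Then \eqref{eq:xeta} holds. Since $q\ge\e^{-2\lambda}/2$, condition \eqref{eq:T} with $C_k$ large enough implies
\begin{equation}\label{eq:kT}
\kappa T\ge2\cdot10^6\,y/\varepsilon .
\end{equation}
Fix $I$. The vector $S$ is constant on $[\tau_{m-1},\tau_m)$, and almost surely $X$ does not jump at $\tau_m$. Hence $v(\tau_m)=\one\{X(\tau_m)\in\cS_m\}$, where
\[
\cS_m=\Big\{\sigma:\ \sum_{J\in\cB}\sinh\big(\eta S_J(\tau_{m-1})\big)\sigma_I\sigma_J\le0\Big\}
\]
is $\mathcal F_{\tau_{m-1}}$-measurable. This set is invariant under the flip of spin $i$, because $i\in I\cap J$. Each $J\in\cB$ misses an element of $I$, so $\sigma_I\sigma_J$ has average zero when the spins in $I$ vary and the others are fixed. The sum that defines $\cS_m$ then also has average zero, and it is non-positive for some choice of the spins in $I$.

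By the strong Markov property and Lemma \ref{lem:mistake}(a), we may apply \eqref{eq:count} with $H_m=v(\tau_m)(1-c(\tau_m))$ and $h=\kappa$. As $\kappa T\ge x$, with probability at least $1-2\e^{-x}$,
\begin{equation}\label{eq:H}
H:=\frac1r\intT v(1-c)\diff\Pi\ge\frac{\kappa T}4 .
\end{equation}

\emph{Step 3: conclusion.} We work on the intersection of the event \eqref{eq:H}, the event of Proposition \ref{prop:fast}, and the event \eqref{eq:B2} for $\Pi$ with $f=v(1-c)/r$ and $b=1/r$. This intersection has probability at least $1-12\e^{-x}$. Here $A=W$, so \eqref{eq:slow} and the choice of $\eta$ give
\begin{equation}\label{eq:omega}
\lambda\omega\le0.065\,\varepsilon W+1200\,y .
\end{equation}
By \eqref{eq:B2}, \eqref{eq:sc2}, \eqref{eq:slow} and \eqref{eq:omega}, in this order,
\[
H\le2\intT v(1-c)\diff t+x\le4\intT av\diff t+2R+x\le8W+12\lambda\omega+5x\le9W+15000\,y .
\]
With \eqref{eq:kT} and \eqref{eq:H}, this gives $W\ge\kappa T/72>0$. Therefore
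\begin{equation}\label{eq:radius}
\frac{7\lambda\omega}W\le0.455\,\varepsilon+\frac{8400\cdot72\,y}{\kappa T}\le\varepsilon .
\end{equation}
The bound for $\hat\theta_I$ follows from \eqref{eq:fast}, with $K=1$, and from $|S_J(T)|\le W$. A union bound over at most $p^k$ sets $I$ gives the stated probability.

For one set $I$, each jump of $N_i+\Pi$ costs at most $C_kp^{k-1}$ operations, and the expected number of such jumps is at most $(1+r)T$. Following the trajectory costs $O(pT)$ operations on average. Summing over $I$ gives the running time. \qed

\subsection{Proofs of Corollaries \ref{cor:graph} and \ref{cor:fields}}

For Corollary \ref{cor:graph}, work on the event of Theorem \ref{thm:upper}. If two sites are not adjacent, then $\theta_J=0$ for every $J$ that contains both. Hence $|\hat\theta_I|\le\alpha/3$ for every $I$ that contains both. If they are adjacent, they belong to a maximal set $I$, and $|\hat\theta_I|\ge2\alpha/3$.

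For Corollary \ref{cor:fields}, apply Theorem \ref{thm:upper} with accuracy $\varepsilon'=\varepsilon/(3d)$, and work on the event constructed in its proof. For $|J|=2$, let $\tilde\theta_J=\hat\theta_J\one\{|\hat\theta_J|>\varepsilon'\}$. Then $\tilde\theta_J=0$ whenever $\theta_J=0$, and $|\tilde\theta_J-\theta_J|\le2\varepsilon'$ in all cases. With $S_J$ and $W$ computed for the target $I=\{i\}$, set
\[
\tilde\theta_{\{i\}}=\hat\theta_{\{i\}}-\sum_{J\supsetneq\{i\}}\tilde\theta_J\frac{S_J(T)}W .
\]
By \eqref{eq:fast} and \eqref{eq:radius}, $|\tilde\theta_{\{i\}}-\theta_{\{i\}}|\le\varepsilon'+2d\varepsilon'\le\varepsilon$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

We first record two standard facts. Let $P_0,\dots,P_M$ be probability measures and let $E_0,\dots,E_M$ be disjoint events with $P_m(E_m)\ge1-\delta\ge3/4$. Then $P_0(E_m)\le\delta/M$ for some $m\ge1$. For this $m$, the data processing inequality and $M/\delta\ge4$ give
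\begin{equation}\label{eq:fano}
\KL(P_m,P_0)\ge\frac34\log\frac M\delta-\log2\ge\frac14\log\frac M\delta .
\end{equation}
Next, let $P$ and $P_0$ be the laws of the path and the rings under two models. Let $L_i(\sigma)$ and $L_i^0(\sigma)$ be the log-odds that an update of site $i$ returns $+1$, and let $\varphi(s)=(1+\e^{-s})^{-1}$. The rings have the same law under both models. The divergence between two Bernoulli laws is the Bregman divergence of $s\mapsto\log(1+\e^s)$ at their log-odds. The chain rule and Taylor's formula thus give
\begin{equation}\label{eq:chain}
\KL(P,P_0)\le\KL_0+\frac12\sum_{i=1}^p\intT\E_P\Big[\big\{(L_i-L_i^0)^2\sup\varphi'\big\}(X(t))\Big]\diff t .
\end{equation}
Here $\KL_0$ is the divergence between the initial laws, and the supremum is over the interval between $L_i$ and $L_i^0$.

Now let $\psi_0(\sigma)=(\lambda-\frac12)\sum_l\sigma_l$. For each $I$ with $|I|=k$, let
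\[
\psi_I(\sigma)=\psi_0(\sigma)+3\varepsilon\Big(\prod_{l\in I}(1-\sigma_l)-1\Big).
\]
Since $3\cdot2^k\varepsilon\le1$, all these models have width at most $\lambda$. The vectors of coefficients of order $k$ of any two of them are at distance $3\varepsilon$ in supremum norm. The events on which the estimator succeeds for these models are therefore disjoint.

Under $\psi_I$, we have $L_i=L_i^0=2\lambda-1$ for $i\notin I$, while for $i\in I$,
\[
L_i(\sigma)=2\lambda-1-3\cdot2^k\varepsilon\,\one\{\sigma_l=-1\text{ for all }l\in I\setminus\{i\}\}.
\]
All log-odds are at least $2\lambda-2$. Put $h=\e^{2-2\lambda}\le1$. Then $\sup\varphi'\le h$ in \eqref{eq:chain}, and every update returns $-1$ with probability at most $h$.

Construct the dynamics by attaching an independent uniform variable to each ring, the new spin being $-1$ when this variable is below the conditional probability of $-1$. The event $X_l(t)=-1$ requires that the clock of $l$ has rung and that its last uniform variable is at most $h$. These requirements are independent for distinct sites, and each has probability at most $h$. So the indicator above has expectation at most $h^{k-1}$ at every time. As $\KL_0=0$, inequality \eqref{eq:chain} gives
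\[
\KL(P_I,P_0)\le\frac k2\,(3\cdot2^k\varepsilon)^2h^kT\le C_k\varepsilon^2\e^{-2k\lambda}T .
\]
We conclude by \eqref{eq:fano} with $M=\binom pk\ge p/k$, since $\log(p/\delta)\le(1+\log k)\log(M/\delta)$. \qed

\subsection{Proof of Proposition \ref{prop:zero}}

As in \cite{SW,BGS}, we use ferromagnetic cliques. Form $M=\lfloor p/(2d)\rfloor$ pairs of cliques on disjoint sets of sites. Each clique has $d$ sites and all its couplings equal $\beta$. The remaining sites are isolated. In each pair, choose distinct sites $i,i'$ in the first clique and distinct sites $j,j'$ in the second. In the model $\psi_0$, every pair carries the additional term $\alpha(\sigma_i\sigma_j+\sigma_{i'}\sigma_{j'})$. In the model $\psi_m$, this term is replaced by $\alpha(\sigma_i\sigma_{j'}+\sigma_{i'}\sigma_j)$ in the $m$th pair only. These models belong to $\mathcal G(d,\alpha,\beta)$ and have distinct graphs.

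Fix $m\ge1$, and let $\mu_m$ be the stationary law of $\psi_m$. With the four sites of the $m$th pair,
\[
D:=\psi_0-\psi_m=\alpha(\sigma_i-\sigma_{i'})(\sigma_j-\sigma_{j'}).
\]
Thus $|D|=4\alpha\one_B$, where $B=\{\sigma_i\ne\sigma_{i'},\ \sigma_j\ne\sigma_{j'}\}$.

In an isolated clique, a configuration with $s+1$ negative spins has weight $\e^{-2\beta(s+1)(d-s-1)}$ relative to each of the two constant configurations. Put $n=d-2$. The probability that two given spins disagree is at most
\[
\e^{-2\beta(d-1)}\sum_{s=0}^n\binom ns\e^{-2\beta s(n-s)}\le2\e^{-2\beta(d-1)}(1+\e^{-\beta n})^n\le2\e\cdot\e^{-2\beta(d-1)}.
\]
Here we used the symmetry $s\leftrightarrow n-s$, and then $n\e^{-\beta n}\le1$. Under $\mu_m$, the joint law of the two cliques has density at most $\e^{4\alpha}$ with respect to the law of two isolated cliques. Hence $\mu_m(B)\le C\e^{-4\beta(d-1)}$.

We now bound the terms of \eqref{eq:chain}. First,
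\[
\KL_0=\log\E_{\mu_m}\e^D-\E_{\mu_m}D\le\E_{\mu_m}\Phi(D)\le8\alpha^2\e^{4\alpha}\mu_m(B).
\]
The log-odds differ only at the four chosen sites. At site $i$, we have $|L_i-L_i^0|=4\alpha\one\{\sigma_j\ne\sigma_{j'}\}$. Since $|\varphi''|\le\varphi'$ and $\varphi'=\varphi(1-\varphi)$,
\[
\sup\varphi'\le\e^{4\alpha}\varphi'(L_i)\le\e^{4\alpha}\mu_m\big(\sigma_i\ne\sigma_{i'}\mid\sigma_l,\ l\ne i\big).
\]
By stationarity, site $i$ contributes at most $8\alpha^2\e^{4\alpha}\mu_m(B)T$ to \eqref{eq:chain}. The same holds for $i'$, $j$ and $j'$. Thus $\KL(P_m,P_0)\le C\alpha^2\e^{-4\beta(d-1)}(1+T)$, and \eqref{eq:fano} gives the result. \qed

\subsection{Proof of Theorem \ref{thm:quad}}

Here $\kappa'=\e^{-2}q/(32\lambda)$. For $C$ large enough, the condition on $T$ implies \eqref{eq:xeta} and $\kappa'T\ge x$. Fix $I=\{i,j\}$ with $i<j$. Since $v\equiv1$ and $a\ge q$, we have $w_j\le v$ and $w_j\le Kav$ with $K=1/q$.

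For $J\in\cB$, the product $Z_IZ_J$ equals $Z_L$, where $L=\{j\}$ if $J=\{i\}$, and $L=\{j,l\}$ if $J=\{i,l\}$. Hence $S_J=S^j_L$. By the definition of $w_j$, every jump of $S^j$ satisfies $\langle\pi(S^j(t-)),\Delta S^j(t)\rangle\le0$. Lemma \ref{lem:hedge} gives
\[
\|S^j(T)\|_\infty\le\frac x\eta+\frac{\eta\,\Pi(T)}{2r^2}\le\omega .
\]
So \eqref{eq:balance} holds, and Proposition \ref{prop:fast} applies.

The sum in the definition of $w_j$ changes sign with spin $j$. We may therefore use Lemma \ref{lem:mistake}(b) for the set $\{j\}$, and then \eqref{eq:count} with $H_m=w_j(\tau_m)$ and $h=\kappa'$. This gives $W\ge\kappa'T/4$ with probability at least $1-2\e^{-x}$. By \eqref{eq:B2}, we also have $A\le\Pi(T)/r\le2T+x\le3T$ with probability at least $1-2\e^{-x}$.

On the intersection of these two events with that of Proposition \ref{prop:fast}, \eqref{eq:slow} gives $\omega\le81\sqrt{xT/q}$. Then \eqref{eq:fast} and the condition on $T$ give
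\[
|\hat\theta_I-\theta_I|\le\frac{28\lambda\omega}{q\kappa'T}\le\frac{C\lambda^2}{q^{5/2}}\sqrt{\frac xT}\le\varepsilon .
\]
The failure probability is at most $12\e^{-x}$ for each pair, hence at most $\delta$ in total.

It remains to count the operations. At a point of $\Pi$, we update all pilots, all classifiers and all the sums in \eqref{eq:est}, at cost $O(p^2)$. Between points of $\Pi$, we store the current values of the $p$ sums that define $w_1,\dots,w_p$. When spin $i$ flips, the $i$th sum changes sign and each other sum changes in one term. The pilot of site $i$ and the integrals against its measure $\mathrm d\xi$ are updated first, from the values before the flip. A flip thus costs $O(p)$ operations. On average there are $rT$ points of $\Pi$ and at most $pT$ flips. \qed

\subsection{Proof of Lemma \ref{lem:bernstein}}

Let $M(t)=\sum_m\int_0^tf_m\,(\mathrm dN^m-\nu_m\diff s)$. As there are no common jumps, its Dol\'eans-Dade exponential is
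\[
\mathcal E(t)=\exp\Big(\sum_m\int_0^t\log(1+f_m)\diff N^m-\sum_m\int_0^tf_m\nu_m\diff s\Big).
\]
It is a positive local martingale, so $\E\,\mathcal E(T)\le1$. For $|s|\le1/2$, we have $\log(1+s)\ge s-s^2$. Hence $\log\mathcal E(T)\ge M(T)-\sum_m\intT f_m^2\diff N^m$. By Markov's inequality, this difference exceeds $x$ with probability at most $\e^{-x}$. The same argument applies to $-M$. \qed

\appendix

\section{Proof of Proposition \ref{prop:sc}}

Since $c\,\e^u=1-c$, we have $\rho=(1-c)(\e^z-1)$. By convexity of $\Phi$,
\[
\ell=(1-c)\,z\Phi'(z)\ge(1-c)\Phi(z)\ge0 .
\]
Let $g(s)=(1+\e^{\hat u-s})^{-1}$. Then $g(0)=\hat c$, $g(z)=c$ and $g'(0)=a\hat c$. Hence $\rho=aD$, where $D=(g(z)-g(0))/g'(0)$ has the sign of $z$.

We have $|g''|\le g'$, which is the modified self-concordance of \cite{Bach} for a primitive of $g$. It implies $\e^{-|s|}\le g'(s)/g'(0)\le\e^{|s|}$. For $z\ne0$, both $|D|$ and $|z|$ therefore lie in the interval $[1-\e^{-|z|},\e^{|z|}-1]$. The reciprocals of the endpoints of this interval differ by exactly one. So $|1/D-1/z|\le1$, that is,
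\[
|z-D|\le zD .
\]
This also holds for $z=0$. Multiplying by $a$ gives \eqref{eq:sc}.

If $|z|\le1$, then \eqref{eq:sc} gives $|\rho|\le a+\ell$. If $|z|>1$, then $|\rho|\le\ell$. In both cases $|\rho|\le a+\ell$. Consequently $1-c=a-\hat c\rho\le2a+\ell$. Finally, since $\hat c\ge q$ and $a\ge q$,
\[
\frac c{\hat c^2}=\frac{1+\rho}{\hat c}=1+\frac{a+\rho}{\hat c}\le\frac aq+\frac{2a+\ell}q .
\]
This proves \eqref{eq:sc2}. \qed

\section{Proof of Lemma \ref{lem:hedge}}\label{app:hedge}

Let $\Psi(G)=\eta^{-1}\log\sum_J(\e^{\eta G_J}+\e^{-\eta G_J})$. Then $\Psi(G)\ge\|G\|_\infty$, $\Psi(0)=\log(2M)/\eta$ and $\nabla\Psi=\pi$. The second derivative of $\Psi$ in a direction $g$ is $\eta$ times the variance of a random variable with values among the numbers $\pm g_J$. It is thus at most $\eta\|g\|_\infty^2$. By Taylor's formula,
\[
\Psi(G_m)-\Psi(G_{m-1})\le\langle\pi(G_{m-1}),g_m\rangle+\frac\eta2\|g_m\|_\infty^2 .
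\]
Summing over $m$ proves the lemma. \qed

\end{document}
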